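# A short proof of the existence theorem for locally superlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adachi, Ikoma and Watanabe proved that $-\Delta u+V(x)u=\lambda f(u)$ has a positive solution in $\mathbb R^N$ for all large $\lambda$, when $V$ is a trapping potential and $f$ satisfies conditions only near $0$. We give a short proof, under a weaker hypothesis on $f$. The idea is to continue $f$ by an affine function instead of a power. Poincaré's inequality then gives both the boundedness and the non-vanishing of Cerami sequences, and the mean value inequality gives the $L^\infty$ estimate.

## 1. Introduction

Let $N\ge1$. Put $2^*=2N/(N-2)$ if $N\ge3$, and $2^*=\infty$ otherwise. We consider

$$-\Delta u+V(x)u=\lambda f(u),\qquad u\in H^1(\mathbb R^N). \tag{$P_\lambda$}$$

Throughout, $V$ is continuous, $V_0:=\inf V>0$, and one of the following conditions holds.

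* **(Va)** The limit $V_\infty=\lim_{|x|\to\infty}V(x)$ exists and is finite, and $V\le V_\infty$.
* **(Vb)** There is $r_0>0$ such that, for every $M>0$, the measure of $\{V\le M\}\cap B_{r_0}(y)$ tends to $0$ as $|y|\to\infty$.

In case (Va) we set $r_0=1$. We write $F(s)=\int_0^sf$.

**Theorem 1.** *Let $\delta>0$, and let $f\in C([0,\delta])$ satisfy:*

* **(F1)** *$f(s)/s\to0$ as $s\to0^+$;*
* **(F2)** *$sf(s)>2F(s)$ for $0<s\le\delta$;*
* **(F3)** *if $N\ge3$, then $\limsup_{s\to0^+}F(s)/s^{2^*}=\infty$.*

*Then for every sufficiently large $\lambda$, problem $(P_\lambda)$ has a solution $u_\lambda$ with $0<u_\lambda\le\delta$. Moreover, $\|u_\lambda\|_\infty\to0$ as $\lambda\to\infty$.*

### Previous results

Costa and Wang [CW] treated bounded domains under a local Ambrosetti–Rabinowitz condition. Their scheme is to modify $f$ away from $0$, solve the modified problem, and show that the solution is small. It was carried to $\mathbb R^N$ in [DMS] for potentials that are large at infinity, and in [LLT] for asymptotically periodic potentials.

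The best previous result I know under (Va) or (Vb) is the main theorem of Adachi, Ikoma and Watanabe [AIW, Theorem 1.1]. It gives existence with (F3) replaced, in every dimension, by the stronger condition

$$\liminf_{s\to0^+}F(s)/s^p>0\quad\text{for some }p\in(2,2^*). \tag{1}$$

I know of no proof in that generality other than theirs.

### What is new

The main contribution is a simpler proof.

| Step | In [AIW] | Here |
|---|---|---|
| Modifying $f$ | Two cutoffs and a large multiple of $s^{p-1}$ | An explicit affine function |
| Compactness | Profile decomposition for (Va), a compact embedding theorem for (Vb) | Poincaré's inequality and one weak limit |
| Problem at infinity | Existence of ground states [BL, BGK] and their mountain pass characterization [JT2, JT3] | One explicit path, constructed below |
| $L^\infty$ bound | Successive $L^p$, $H^1$ and $L^q$ estimates, Kato's inequality, Moser iteration | The mean value inequality |

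Theorem 1 is also stronger. It covers $F(s)=s^{2^*}\log(1/s)$ for $N\ge3$ and $F(s)=e^{-1/s}$ for $N\le2$, both of which violate (1). Condition (F3) cannot be dropped: for $V\equiv1$ and $f(s)=s^{2^*-1}$, the Pohozaev identity excludes positive solutions.

Several ideas are borrowed. The overall scheme is that of [CW]. The use of $sf-2F$ to control superlevel sets comes from [AS, AIW]. Excluding escape to infinity by a path through a solution of the limit problem is due to Jeanjean and Tanaka [JT1], and the paths in Lemma 5 are adapted from [JT2, JT3]. Adding a variable to obtain a subharmonic function is a classical device.

Sections 2–4 contain the whole proof. Section 5 is a complement that recovers the asymptotics of [AIW, Theorem 1.3] for our solutions. The separate results of [AIW] on symmetric potentials are not considered.

### Tools

We use the Sobolev and Poincaré inequalities and Rellich's theorem. From linear elliptic theory [GT] we use interior regularity, the strong maximum principle and the mean value inequality. The only nonlinear tool is the mountain pass theorem in Cerami's form [E, Chapter IV].

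**Mountain pass theorem.** *Let $I$ be a $C^1$ functional on a Hilbert space $E$, with $I(0)=0$. Let $\Gamma$ be the set of continuous paths $\gamma:[0,1]\to E$ with $\gamma(0)=0$ and $I(\gamma(1))<0$. Suppose that $\Gamma\ne\emptyset$ and that*

$$c:=\inf_{\gamma\in\Gamma}\max_{0\le t\le1}I(\gamma(t))>0.$$

*Then there is a sequence $(u_n)$, called a Cerami sequence, with $I(u_n)\to c$ and $(1+\|u_n\|)\|I'(u_n)\|\to0$.*

This follows from the usual version with a fixed endpoint by a diagonal argument.

## 2. The affine extension

By (F1) and (F2), $F(s)/s^2$ increases strictly from $0$. Hence $F$ and $f$ are positive on $(0,\delta]$. Define

$$g(s)=\begin{cases}0,&s\le0,\\ f(s),&0\le s\le\delta,\\ f(\delta)\,(2s/\delta-1),&s\ge\delta,\end{cases}\qquad G(s)=\int_0^sg,\qquad H(s)=sg(s)-2G(s).$$

Then $g$ is continuous, and $0\le g(s)\le Ls_+$ for some constant $L$.

The function $H$ vanishes for $s\le0$ and is positive on $(0,\delta]$. For $s>\delta$ we have $H'=sg'-g=f(\delta)>0$. So for every $\tau>0$ there is a constant $C_\tau$ such that

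$$s\le C_\tau H(s)\ \text{ for }s\ge\tau,\qquad\text{and hence}\qquad (s-\tau)_+\le C_\tau H(s)\ \text{ for all }s\in\mathbb R. \tag{2}$$

Thus $g$ grows at most linearly, while $H$ grows at least linearly. The proof rests on this combination.

Let $E=\{u\in H^1(\mathbb R^N):\int Vu^2<\infty\}$, with norm $\|u\|^2=\int(|\nabla u|^2+Vu^2)$. The functional

$$I(u)=I_\lambda(u)=\tfrac12\|u\|^2-\lambda\int G(u)$$

is $C^1$ on $E$, and

$$2I(u)-I'(u)u=\lambda\int H(u). \tag{3}$$

A nonzero critical point $u$ solves $-\Delta u+Vu=\lambda g(u)$. Testing with $\min(u,0)$ gives $u\ge0$. Since $\Delta u$ is a locally bounded multiple of $u$, the function $u$ is continuous. The strong maximum principle then gives $u>0$.

## 3. Four lemmas

Let $c_\lambda$ be the mountain pass level of $I_\lambda$, defined as above.

**Lemma 2 (the level is small).** *For large $\lambda$ we have $\Gamma\neq\emptyset$ and $c_\lambda>0$. Moreover, $\lambda^{N/2-1}c_\lambda\to0$ as $\lambda\to\infty$.*

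*Proof.* Fix $q\in(2,2^*)$. We have $\lambda G(s)\le\frac14V_0s^2+C(\lambda)|s|^q$. By Sobolev's inequality, $I(u)\ge\frac18\|u\|^2$ on a ball around $0$. Every path in $\Gamma$ leaves this ball, so $c_\lambda>0$.

Fix $\varphi\in C_c^\infty(\mathbb R^N)$ with $\varphi=1$ on the unit cube, and put $\varphi_r=\varphi(\cdot/r)$. There is a constant $K$ such that $\|\varphi_r\|^2\le Kr^{N-2}$ for $0<r\le1$. Given $s\in(0,\delta]$, define $r$ by

$$\lambda r^2F(s)=Ks^2.$$

For large $\lambda$ we have $r\le1$. Since $G\ge0$,

$$I(s\varphi_r)\le\tfrac12Ks^2r^{N-2}-\lambda r^NF(s)<0.$$

So the segment from $0$ to $s\varphi_r$ belongs to $\Gamma$, and $c_\lambda\le\frac12Ks^2r^{N-2}$. Substituting the value of $r$ gives

$$\limsup_{\lambda\to\infty}\lambda^{N/2-1}c_\lambda\le\tfrac12K^{N/2}\,s^NF(s)^{1-N/2}.$$

The infimum of the right side over $s\in(0,\delta]$ is $0$. This is clear for $N\le2$, and it is (F3) for $N\ge3$. ∎

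**Lemma 3 (solutions of small energy are small).** *There is $C=C(N,L)$ such that every positive critical point $u$ of $I_\lambda$ satisfies*

$$\|u\|_\infty\le C\big(\tau+C_\tau\lambda^{N/2-1}I_\lambda(u)\big)\qquad\text{for all }\tau>0.$$

*Proof.* Put $\mu=\sqrt{\lambda L}$. Then $\Delta u+\mu^2u\ge0$, so $e^{\mu t}u(x)$ is subharmonic in $(x,t)\in\mathbb R^{N+1}$. Apply the mean value inequality on the ball of radius $1/\mu$ about $(x,0)$, and then use (2):

$$u(x)\le C(N)\,\mu^N\int_{B_{1/\mu}(x)}u\le C(N)\Big(|B_1|\,\tau+C_\tau\mu^N\int H(u)\Big).$$

By (3), $\int H(u)=2I_\lambda(u)/\lambda$. ∎

In the next two lemmas $\lambda$ is fixed, and constants may depend on it.

**Lemma 4 (boundedness and non-vanishing).** *Every Cerami sequence $(u_n)$ for $I$ at a level $c>0$ is bounded in $E$. Moreover, there are points $y_n\in\mathbb R^N$ such that*

$$\liminf_{n\to\infty}\int_{B_{r_0}(y_n)}|u_n|>0. \tag{4}$$

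*Proof.* Choose $\tau>0$ such that $\lambda g(s)\le\frac12V_0s$ on $[0,2\tau]$. Since $s\le2(s-\tau)$ for $s\ge2\tau$, we have

$$\lambda sg(s)\le\tfrac12V_0s^2+4\lambda L(s-\tau)_+^2\qquad\text{for all }s\in\mathbb R.$$

Put $v_n=(u_n-\tau)_+$. By (3), $\lambda\int H(u_n)\to2c$. So $\|v_n\|_1$ is bounded, by (2).

Tile $\mathbb R^N$ by cubes $Q$ of side $\ell$, where $8\lambda L\ell^2\le1$ and $\ell\sqrt N\le r_0$. Poincaré's inequality gives

$$\int_Qv_n^2\le\ell^2\int_Q|\nabla u_n|^2+\ell^{-N}\Big(\int_Qv_n\Big)^2.$$

Summing over the cubes, we obtain

$$\|u_n\|^2+o(1)=\lambda\int u_ng(u_n)\le\tfrac12\|u_n\|^2+C\sum_Q\Big(\int_Qv_n\Big)^2.$$

Therefore

$$c+o(1)=I(u_n)\le\tfrac12\|u_n\|^2\le C\,\|v_n\|_1\,\sup_Q\int_Qv_n+o(1).$$

The right side is at most $C\|v_n\|_1^2+o(1)$, so $(u_n)$ is bounded. Since $c>0$, the supremum stays away from $0$ for large $n$. As $v_n\le|u_n|$, this gives (4). ∎

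The last lemma is needed only in case (Va), where $E=H^1(\mathbb R^N)$. Let $J$ be the functional $I$ with $V$ replaced by $V_\infty$:

$$J(u)=\int\Big(\tfrac12|\nabla u|^2+W(u)\Big),\qquad W(s)=\tfrac12V_\infty s^2-\lambda G(s).$$

We have $|W'(s)|\le C|s|$ and

$$sW'(s)=2W(s)-\lambda H(s). \tag{5}$$

In particular, $W(s)/s^2$ is decreasing on $(0,\infty)$.

**Lemma 5 (a path).** *Let $w$ be a nonzero critical point of $J$. Then there is a path in $H^1$ from $0$ to a point where $J<0$, along which $J\le J(w)$. Apart from its initial point, the path consists of positive functions.*

*Proof.* As in Section 2, $w>0$. Since $\Delta w=W'(w)\in L^2$, we also have $w\in H^2$.

*Case $N\ge2$.* Put $a=\int|\nabla w|^2$ and $b=\int W(w)$. The Pohozaev identity states that

$$(N-2)a+2Nb=0.$$

To verify it, note that the field $X=(\frac12|\nabla w|^2+W(w))\,x-(x\cdot\nabla w)\nabla w$ has divergence $\frac{N-2}2|\nabla w|^2+NW(w)$. Since $|X|/|x|\in L^1$, testing with a cutoff $\chi(x/R)$ and letting $R\to\infty$ shows that this divergence has integral zero.

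It follows that $b\le0$, and that the dilates $w_r=w(\cdot/r)$ satisfy

$$J(w_r)=a\Big(\frac{r^{N-2}}2-\frac{N-2}{2N}r^N\Big)\le\frac aN=J(w).$$

Next,

$$\frac{d}{dt}J(tw_r)=r^{N-2}\big(ta+r^2D(t)\big),\qquad D(t):=\int W'(tw)\,w.$$

The function $D$ is continuous, and $|D(t)|\le Ct$ for $t\ge0$. So for small $\varepsilon>0$, the function $t\mapsto J(tw_\varepsilon)$ increases on $[0,1]$.

For $t\ge1$, (5) gives $tD(t)<2\int W(tw)\le2t^2b\le0$. So for large $R$ we have $\frac d{dt}J(tw_R)<-J(w)$ on $[1,2]$, and in particular $J(2w_R)<0$.

The required path goes linearly from $0$ to $w_\varepsilon$, by dilation from $w_\varepsilon$ to $w_R$, and linearly from $w_R$ to $2w_R$.

*Case $N=1$.* Here $w\in C^2$, and $w,w'\to0$ at infinity. So $\frac12w'^2=W(w)$, and $J(w)=\int w'^2$. After a translation and possibly a reflection, we may assume

$$w(0)=m:=\max w,\qquad 2\int_0^\infty w'^2\le J(w).$$

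Then $W(m)=0$, so $W\le0$ on $[m,\infty)$. By (5) and (2), $W'\le-k$ on $[m,\infty)$ for some $k>0$.

Define $\psi(x)=w(x)$ for $x\ge0$, and $\psi(x)=m+kx^2/4$ for $x<0$. The density $\rho=\frac12\psi'^2+W(\psi)$ equals $w'^2$ for $x>0$, and is at most $-k^2x^2/8$ for $x<0$. The positive functions $\gamma_t(x)=\psi(|x|-t)$, $t\in\mathbb R$, depend continuously on $t$ in $H^1$, and

$$J(\gamma_t)=2\int_{-t}^\infty\rho\le2\int_0^\infty w'^2\le J(w).$$

Finally, $\gamma_t\to0$ in $H^1$ as $t\to-\infty$, and $J(\gamma_t)\to-\infty$ as $t\to+\infty$. Reparametrizing $[-\infty,T]$ for a large $T$ gives the path. ∎

## 4. Proof of Theorem 1

Fix $\lambda$ large enough for Lemma 2 to apply. Take a Cerami sequence $(u_n)$ at level $c_\lambda$, and points $y_n$ as in Lemma 4. By (3),

$$\lambda\int H(u_n)\to2c_\lambda. \tag{6}$$

**Step 1: we may assume that $(y_n)$ is bounded.** If $V$ is constant, we translate $u_n$ so that $y_n=0$.

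Suppose that (Vb) holds. For every $M>0$,

$$\int_{B_{r_0}(y)}\frac1V\le\frac{|\{V\le M\}\cap B_{r_0}(y)|}{V_0}+\frac{|B_{r_0}|}M.$$

So the left side tends to $0$ as $|y|\to\infty$. By the Cauchy–Schwarz inequality,

$$\Big(\int_{B_{r_0}(y_n)}|u_n|\Big)^2\le\|u_n\|^2\int_{B_{r_0}(y_n)}\frac1V.$$

Hence (4) forces $(y_n)$ to be bounded.

Suppose finally that (Va) holds with $V\not\equiv V_\infty$, and that $|y_n|\to\infty$ along a subsequence. Along a further subsequence, $u_n(\cdot+y_n)\to w$ weakly in $H^1$, strongly in $L^2_{\rm loc}$, and almost everywhere. By (4), $w\ne0$. Testing $I'(u_n)$ with $\varphi(\cdot-y_n)$, for $\varphi\in C_c^\infty$, shows that $J'(w)=0$. By (3) for $J$, Fatou's lemma and (6),

$$J(w)=\frac\lambda2\int H(w)\le c_\lambda.$$

Let $\gamma$ be the path of Lemma 5. Since $I<J$ on positive functions, $\gamma$ belongs to $\Gamma$, and $I(\gamma(t))<c_\lambda$ for all $t\in(0,1]$. Also $I(\gamma(0))=0<c_\lambda$. Thus $\max_tI(\gamma(t))<c_\lambda$, which contradicts the definition of $c_\lambda$.

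**Step 2: the weak limit is a positive solution.** Along a subsequence, $u_n\to u_\lambda$ weakly in $E$, strongly in $L^2_{\rm loc}$, and almost everywhere. By (4) and Step 1, $u_\lambda\ne0$.

The sequence $g(u_n)$ is bounded in $L^2$ and converges almost everywhere, so it converges weakly in $L^2$ to $g(u_\lambda)$. Hence $I'(u_\lambda)=0$, and so $u_\lambda>0$. By (3), Fatou's lemma and (6),

$$I_\lambda(u_\lambda)=\frac\lambda2\int H(u_\lambda)\le c_\lambda. \tag{7}$$

**Step 3: the solution is small.** Lemmas 2 and 3, together with (7), give $\limsup_{\lambda\to\infty}\|u_\lambda\|_\infty\le C(N,L)\,\tau$ for every $\tau>0$. So $\|u_\lambda\|_\infty\to0$. For large $\lambda$ we therefore have $0<u_\lambda\le\delta$. Then $g(u_\lambda)=f(u_\lambda)$, and $u_\lambda$ solves $(P_\lambda)$. ∎

## 5. Complement: the limit profile

The asymptotics found in [AIW, Theorem 1.3] also follow from (7), without a profile decomposition. Suppose that $f(s)/s^{p-1}\to1$ as $s\to0^+$, where $2<p<2^*$. Then (F1)–(F3) hold for small $\delta$. Put $v_\lambda=\lambda^{1/(p-2)}u_\lambda$, with $u_\lambda$ as above.

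**Proposition 6.** *Every sequence $\lambda_n\to\infty$ has a subsequence along which $v_{\lambda_n}$ (suitably translated, if $V$ is constant) converges in $E$ to a positive solution of $-\Delta v+Vv=v^{p-1}$.*

*Proof.* Let $S=\inf_{\phi\in E\setminus\{0\}}\|\phi\|^2/\|\phi\|_p^2>0$ and $\sigma=S^{p/(p-2)}$. The infimum is unchanged if we restrict it to bounded $\phi\ge0$. For such $\phi$,

$$\lambda^{2/(p-2)}I_\lambda\big(\lambda^{-1/(p-2)}t\phi\big)\to\frac{t^2}2\|\phi\|^2-\frac{t^p}p\|\phi\|_p^p$$

locally uniformly in $t\ge0$. Maximizing over $t$ and minimizing over $\phi$ gives

$$\limsup_{\lambda\to\infty}\lambda^{2/(p-2)}c_\lambda\le\Big(\frac12-\frac1p\Big)\sigma.$$

Since $H(s)\sim(1-2/p)s^p$ as $s\to0^+$ and $\|u_\lambda\|_\infty\to0$, (7) yields $\limsup\|v_\lambda\|_p^p\le\sigma$.

Also $-\Delta v_\lambda+Vv_\lambda=a_\lambda v_\lambda^{p-1}$, where $a_\lambda=f(u_\lambda)/u_\lambda^{p-1}\to1$ uniformly. Thus

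$$S\|v_\lambda\|_p^2\le\|v_\lambda\|^2=(1+o(1))\|v_\lambda\|_p^p.$$

It follows that $\|v_\lambda\|_p^p$ and $\|v_\lambda\|^2$ both tend to $\sigma$.

Write $v_n=v_{\lambda_n}$. Sobolev's inequality, summed over a tiling by cubes of diameter $r_0$, gives

$$\|v_n\|_p^p\le C\|v_n\|^2\sup_Q\|v_n\|_{L^p(Q)}^{p-2}.$$

By Rellich's theorem, there are points $y_n$ such that, along a subsequence, $v_n(\cdot+y_n)\rightharpoonup w$ in $H^1$, with $w\not\equiv0$ on $B_{r_0}(0)$.

If $V$ is constant or satisfies (Vb), we may take $(y_n)$ bounded, exactly as in Step 1. In the remaining case, suppose that $|y_n|\to\infty$. Then $w$ is a positive solution of $-\Delta w+V_\infty w=w^{p-1}$, so $S\|w\|_p^2\le\|w\|^2<\|w\|_p^p$. This gives $\|w\|_p^p>\sigma$, contrary to Fatou's lemma.

So in every case a subsequence of $(v_n)$ has a nonzero weak limit $v\ge0$ in $E$. It solves $-\Delta v+Vv=v^{p-1}$, and is therefore positive. From $S\|v\|_p^2\le\|v\|^2=\|v\|_p^p$ we get $\|v\|^2\ge\sigma=\lim\|v_n\|^2$. Hence the convergence is strong. ∎

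When $V$ is constant, the positive $H^1$ solution of the limit equation is unique up to translation [GNN, K]. In that case the whole family $(v_\lambda)$ converges after suitable translations.
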